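\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand\bR{{\bf R}}
\newcommand\bZ{{\bf Z}}
\newcommand\bF{{\bf F}}
\newcommand\Hom{{\rm Hom}}
\newcommand\hol{{\rm hol}}
\newcommand\inte{\operatorname{int}}
\newcommand\PH{\mathcal{PH}}
\newcommand\cS{\mathcal{S}}
\newcommand\cO{\mathcal{O}}
\newcommand\ra{\rightarrow}
\newcommand\emp{\emptyset}
\newcommand\eps{\epsilon}

\begin{document}

\title[Holonomy representations of noncompact orbifolds]
{Geometric structures on noncompact orbifolds and their holonomy representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57M50; Secondary 57R18, 57R42}
\keywords{orbifold, geometric structure, holonomy, Ehresmann--Thurston principle}

\begin{abstract}
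The Ehresmann--Thurston principle says that $(G,X)$-structures on a closed
orbifold are locally parametrized by their holonomy. We remove the compactness
assumption, without assuming tameness or anything about the ends. We show that
on any orbifold the obstruction to following a deformation of the holonomy lies
along a certain union of relatively compact strata. When this union is compact
and the fundamental group is finitely generated, the holonomy map is open, and
it is a local homeomorphism once we identify structures that have the same
holonomy and agree near a given compact set. The same holds for all orbifolds of
dimension at most three with finitely generated fundamental group. It fails in
every higher dimension, even for hyperbolic orbifolds with fundamental group
$\bZ^2\times\bZ/2$.
\end{abstract}

\maketitle

\section{Introduction}

Let a Lie group $G$ act transitively and effectively on a connected $n$-manifold
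$X$, and let $\Sigma$ be a connected $n$-orbifold without boundary. (An orbifold
with boundary will be replaced by its interior.) By a theorem of Thurston,
$\Sigma$ can carry a $(G,X)$-structure only if its universal cover $M$ is a
manifold, and we assume this throughout. A structure is described by a
{\em development pair} $(D,h)$, where $h:\pi_1(\Sigma)\ra G$ is a homomorphism
and $D:M\ra X$ is an $h$-equivariant local diffeomorphism. We write $C(\Sigma)$
for the space of these pairs and $\cS(\Sigma)$ for its quotient by isotopies.
Forgetting $D$ defines maps
\[\hol:C(\Sigma)\ra\Hom(\pi_1(\Sigma),G),\qquad
\PH:\cS(\Sigma)\ra\Hom(\pi_1(\Sigma),G).\]
Choi \cite[Theorem 1]{Choi} proved that $\PH$ is a local homeomorphism when
$\Sigma$ is compact and $\pi_1(\Sigma)$ is finitely presented.

We ask how much of this depends on compactness. Local injectivity has to be
reformulated, since Euclidean open intervals of different lengths have the same
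holonomy. For a compact set $L\subset\Sigma$, let $\cS_L(\Sigma)$ be obtained from
$\cS(\Sigma)$ by identifying pairs which have the same holonomy and whose
developing maps agree over a neighborhood of $L$. Let $\PH_L$ be the map induced
by $\PH$ on this space. If $\Sigma$ is compact and $L=\Sigma$, then $\PH_L=\PH$.

The real difficulty is existence: a nearby representation should be the holonomy
of a structure on the whole of $\Sigma$. The usual proofs give a structure on each
compact part, but for a neighborhood of representations that shrinks as the part
grows. Whether this can be overcome depends on the singular set. The local groups
divide $\Sigma$ into connected strata, one of which is the regular part. Let
$B(\Sigma)$ be the union of the strata with compact closure. Discard those
components of $B(\Sigma)$ whose inverse images in $M$ have compact components, and
call what is left $K(\Sigma)$. This set is empty for a noncompact manifold, and it
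is compact for the interior of a compact orbifold.

\begin{thm}\label{thm:main}
Let $\pi_1(\Sigma)$ be finitely generated. Suppose that $K(\Sigma)$ is compact, or
that $\dim\Sigma\le3$. Then $\hol$ and $\PH$ have continuous local sections through
every point, and hence are open. For every compact set $L\subset\Sigma$,
\[\PH_L:\cS_L(\Sigma)\ra\Hom(\pi_1(\Sigma),G)\]
is a local homeomorphism.
\end{thm}

Theorem \ref{thm:main} comes from a result on deformations of arbitrary size,
whose first part needs no finiteness assumption at all. The {\em full} compact
sets which occur in it are defined in Section two. Every compact set lies in one.

\begin{thm}\label{thm:global}
\begin{itemize}
\item[(i)] Let $(D_0,h_0)\in C(\Sigma)$, and let $h_t$, $0\le t\le1$, be a path of
representations. Then $D_0$ extends to a path of $h_t$-equivariant developing maps
of $\Sigma$ if and only if it does so over a neighborhood of $K(\Sigma)$. The same is
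true of families of paths parametrized by a compact metric space.
\item[(ii)] If $K(\Sigma)=\emp$, then $\hol$ is a Serre fibration. If in addition
$\pi_1(\Sigma)$ is finitely generated and $L$ is full, then $\PH_L$ is a covering map
onto a union of components of $\Hom(\pi_1(\Sigma),G)$.
\end{itemize}
\end{thm}

One would like Theorem \ref{thm:main} to hold whenever $\pi_1(\Sigma)$ is finitely
generated. This is false, and three is exactly the last dimension in which it
holds. The other hypotheses cannot be dropped either.

\begin{thm}\label{thm:sharp}
\begin{itemize}
\item[(i)] Let $X$ be the Euclidean or hyperbolic space of dimension $n\ge4$, and
$G$ its isometry group. There is a $(G,X)$-orbifold $\Sigma$ with
$\pi_1(\Sigma)\cong\bZ^2\times\bZ/2$ for which the image of $\hol$ has empty interior.
\item[(ii)] There is a noncompact Euclidean surface, with infinitely generated
fundamental group, for which the image of $\hol$ has empty interior.
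\item[(iii)] For a Euclidean orbifold $\Sigma$, the map $\hol$ has the path lifting
property if and only if $K(\Sigma)=\emp$.
\end{itemize}
\end{thm}

For compact manifolds the principle goes back to Ehresmann and Thurston
\cite{Th}. Proofs were given by Lok \cite{Lok}, Canary--Epstein--Green \cite{CEG},
and Bergeron--Gelander \cite{BG}; the last two allow boundary. The closest
noncompact results that we know are the following. Cooper--Long--Tillmann
\cite[Section 1]{CLT} extend a small deformation, already given on the ends of a
manifold, across the remaining compact part. Choi \cite{ChoiEnds} proves a local
homeomorphism theorem for real projective structures on strongly tame orbifolds
with radial or totally geodesic ends. These results control the geometry of the
ends, which ours do not; the structures that we produce are in general
incomplete. In exchange, we need neither a product structure on the ends nor a
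given deformation of them.

Our method for large deformations belongs to immersion theory, as developed by
Smale \cite{Smale}, Phillips \cite{Ph}, and Gromov \cite{Gr}. For {\em manifolds},
the fibration statement in Theorem \ref{thm:global} can be extracted from that
theory, and we do not regard this case as essentially new. Bierstone \cite{Bi}
developed the theory for actions of compact Lie groups under a condition that
excludes closed strata, and Kim--Wan \cite{KW} recently applied such methods to
symplectic immersions equivariant under proper discrete actions. In our
situation the action on the target varies, and compact strata are allowed. What
we add is the reduction to $K(\Sigma)$ for arbitrary orbifolds, the resulting
Theorem \ref{thm:main}, and its exact range of dimensions.

Since quotient maps by group actions are open, we also obtain:

\begin{cor}
Under the hypotheses of Theorem \ref{thm:main}, the map from the deformation space
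$\cS(\Sigma)/G$ to $\Hom(\pi_1(\Sigma),G)/G$ is open.
\end{cor}

This last map need not be locally injective even for closed manifolds, by examples
of Kapovich and Baues (see \cite{Ba}).

In Section two, we discuss the strata of an orbifold and construct full sets.
In Section three, we define the spaces of structures and give an averaging
formula which turns almost equivariant maps into equivariant ones. We also show
there, by Smith theory, that in Theorem \ref{thm:main} the case of dimension at
most three reduces to the case of compact $K(\Sigma)$.

In Section four, we extend a deformation from a neighborhood of $K(\Sigma)$ to
$\Sigma$. The steps are as follows:
\begin{itemize}
\item[(I)] A deformation extends over any compact set that can be isotoped into
its domain.
\item[(II)] It extends over any cell of positive codimension in its stratum.
\item[(III)] The remaining holes lie in strata that run to infinity. We push them
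away, stratum by stratum, and then exhaust $\Sigma$ by full sets.
\end{itemize}
Theorems \ref{thm:main} and \ref{thm:global} are deduced in Section five, and
Theorem \ref{thm:sharp} is proved in Section six.

\section{Strata of orbifolds}

Manifolds, Lie groups, and orbifolds are smooth and second countable, and
orbifolds are effective. Put $\Gamma=\pi_1(\Sigma)$. It acts properly and
effectively on $M$, and $\Sigma=M/\Gamma$. For $A\subset\Sigma$, we denote its full
inverse image in $M$ by $\tilde A$. Functions on $\Sigma$ are identified with
invariant functions on $M$. A subset of $\Sigma$ is {\em bounded} if its closure is
compact. An {\em isotopy} is a smooth family $\psi_s$, $s\in I=[0,1]$, of
diffeomorphisms of $M$ commuting with $\Gamma$, where $\psi_0$ is the identity. The
induced maps of $\Sigma$ are also written $\psi_s$.

The {\em strata} of $M$ are the components of the sets $\{x:\Gamma_x=H\}$, where
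$\Gamma_x$ is the stabilizer of $x$ and $H$ runs over the finite subgroups. Their
images are the strata of $\Sigma$. Near $x$ the action of $\Gamma_x$ is conjugate to an
orthogonal one, and this gives the following standard facts.
\begin{itemize}
\item The strata of $\Sigma$ are connected manifolds, covered by those of $M$, and
form a locally finite partition.
\item The closure of a stratum is the union of that stratum and strata of lower
dimension. Thus the union $\Sigma_d$ of the strata of dimension $\le d$ is closed,
and $\Sigma_d-\Sigma_{d-1}$ is a $d$-manifold whose components are strata.
\item Each point has arbitrarily small open neighborhoods whose intersection with
every stratum has finitely many components.
\end{itemize}

Let $B=B(\Sigma)$ be the union of the bounded strata. Both $B$ and $\tilde B$ are
locally finite unions of closures of strata. So they are closed, and their
components form locally finite families of closed sets. The components of
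$\tilde B$ over one component of $B$ are permuted transitively by $\Gamma$. If they
are compact, we call that component of $B$ {\em inessential}. The union of the other
components is the closed set $K=K(\Sigma)$.

A compact set $L\subset\Sigma$ is {\em full} if
\begin{itemize}
\item for each unbounded stratum $S$, all components of $S-L$ are unbounded, and
\item $L$ contains every inessential component of $B$ that it meets.
\end{itemize}
For instance, the empty set is full.

\begin{lem}\label{lem:full}
Every compact set $L\subset\Sigma$ is contained in a full one.
\end{lem}
\begin{proof}
Let $S$ be an unbounded stratum meeting $L$. As $S$ is connected, each component of
$S-L$ has a limit point in $L$. Take a compact neighborhood $L'$ of $L$, and cover its
frontier by finitely many open sets which miss $L$ and meet $S$ in finitely many
components. A component of $S-L$ not contained in $L'$ meets this frontier, so
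there are only finitely many such components. Therefore the union of the bounded
components of $S-L$ is bounded. Add its closure to $L$. This removes from $S-L$
exactly the bounded components, and affects no other stratum of dimension
$\ge\dim S$.

Only finitely many strata meet a compact set. We can thus perform this operation
for all unbounded strata of dimension $n$ meeting $L$, then for those of dimension
$n-1$ meeting the new $L$, and so on. At the end the first condition holds.
Finally we add the finitely many inessential components which meet $L$. They are
compact and miss the unbounded strata.
\end{proof}

\section{$(G,X)$-structures on noncompact orbifolds}

We give $\Hom(\Gamma,G)$ the topology of pointwise convergence, and spaces of smooth
maps the topology of $C^\infty$-convergence on compact sets. The space $C(\Sigma)$ is
a subspace of $C^\infty(M,X)\times\Hom(\Gamma,G)$. Consider the relations
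\begin{itemize}
\item[(a)] $(D,h)\sim(D\circ\psi_1,h)$ for an isotopy $\psi_s$;
\item[(b)] $(D,h)\sim(D',h)$ if $D=D'$ on $\tilde U$ for a neighborhood $U$ of $L$.
\end{itemize}
The space $\cS(\Sigma)$ is the quotient of $C(\Sigma)$ by (a). (A marked pair
$(D,\tilde f)$ of \cite{Choi} corresponds to our developing map $D\circ\tilde f$.)
The space $\cS_L(\Sigma)$ is the quotient by the equivalence relation generated by
(a) and (b), which we call {\em $L$-equivalence}.

\begin{lem}\label{lem:cone}
If $\Gamma$ is finitely generated, then each $h_0\in\Hom(\Gamma,G)$ has arbitrarily
small neighborhoods which are cones with vertex $h_0$ over compact, possibly empty,
polyhedra.
\end{lem}
\begin{proof}
A real-analytic manifold imbeds analytically in a Euclidean space \cite{Grauert},
so there is an analytic function $\phi$ on $G$ vanishing only at the identity. If
$\Gamma$ has $r$ generators, then $\Hom(\Gamma,G)\subset G^r$ is the common zero set of the
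functions $\phi\circ w$, where $w$ runs over the relations. The ring of germs of
analytic functions along a closed cube is Noetherian \cite{Frisch}, so locally
finitely many of these equations suffice. Thus $\Hom(\Gamma,G)$ is a real-analytic
set, and such sets are locally homeomorphic to polyhedra \cite{Loj}.
\end{proof}

We now describe the averaging. It is a variant of the center of mass of
Grove--Karcher \cite{GK}, arranged so that no invariant metric on $X$ is needed.
Fix a closed imbedding $X\subset\bR^\nu$. Fix also a smooth function $\chi:M\ra[0,1]$
such that $\sum_{\gamma}\chi(\gamma x)=1$ and each compact set meets only finitely many
translates of the support of $\chi$. For an open set $U\subset\Sigma$, a smooth map
$f:\tilde U\ra\bR^\nu$, a representation $h$, and $x\in\tilde U$, consider the function
\begin{equation}\label{eqn:energy}
X\ni y\longmapsto\sum_{\gamma\in\Gamma}\chi(\gamma x)\,|h(\gamma)y-f(\gamma x)|^2 .
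\end{equation}
If it attains its minimum at a unique point, we call that point $R(f,h)(x)$. The
value of \eqref{eqn:energy} is unchanged when $(x,y)$ is replaced by
$(\delta x,h(\delta)y)$ for $\delta\in\Gamma$. Hence $R(f,h)$ is $h$-equivariant where it is
defined. Moreover,
\begin{equation}\label{eqn:fix}
R(f,h)(x)=f(x)\quad\text{if $f|\Gamma x$ is an $h$-equivariant map into $X$,}
\end{equation}
since $f(x)$ is then the only zero of \eqref{eqn:energy}.

\begin{lem}\label{lem:average}
Let $f_0:\tilde U\ra X$ be an $h_0$-equivariant local diffeomorphism, and let $V$ be a
bounded open set with closure in $U$. For all $(f,h)$ in a neighborhood of $(f_0,h_0)$
in $C^\infty(\tilde U,\bR^\nu)\times\Hom(\Gamma,G)$, the map $R(f,h)$ is defined on
$\tilde V$, is a local diffeomorphism there, and depends continuously on $(f,h)$.
\end{lem}
\begin{proof}
Choose an open set $F$ with compact closure in $\tilde U$ whose translates cover
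$\tilde V$. Let $\Phi$ be the finite set of $\gamma$ for which $\gamma\bar F$ meets the support
of $\chi$. For $z=(x,(g_\gamma),(w_\gamma))$ in $M\times G^\Phi\times(\bR^\nu)^\Phi$, put
\[e_z(y)=\sum_{\gamma\in\Phi}\chi(\gamma x)|g_\gamma y-w_\gamma|^2.\]
Suppose that $z_0$ has its first entry $x$ in $\bar F$ and that $e_{z_0}(y_0)=0$. The
Hessian of $e_{z_0}$ at $y_0$ is $2\sum\chi(\gamma x)|dg_\gamma(\cdot)|^2$, which is positive
definite. So for $z$ near $z_0$, the function $e_z$ has positive definite Hessian on a
fixed small coordinate ball about $y_0$. Outside the interior of this ball, any one
term of positive weight is bounded below by a positive constant, uniformly for $z$
near $z_0$, whereas $e_z(y_0)\ra0$ as $z\ra z_0$. Therefore $e_z$ has a unique minimum
point $\mu(z)$ for $z$ near $z_0$. By the implicit function theorem $\mu$ is smooth.

Since $\bar F$ is compact, it follows that for $(f,h)$ near $(f_0,h_0)$ we have
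\begin{equation}\label{eqn:mu}
R(f,h)(x)=\mu\bigl(x,(h(\gamma))_{\gamma\in\Phi},(f(\gamma x))_{\gamma\in\Phi}\bigr),
\qquad x\in\bar F.
\end{equation}
This is smooth in $x$ and continuous in $(f,h)$. It equals $f_0$ at $(f_0,h_0)$, so its
derivative is invertible on $\bar F$ for nearby $(f,h)$. Equivariance carries these
properties over to $\tilde V$.
\end{proof}

The lemma and its proof apply to any proper action of a discrete group on a
manifold. We will also use them for a finite group acting on a chart.

The next lemma gives local uniqueness. For manifolds it is well known; see
\cite{CEG} and \cite[Section 1]{CLT}.

\begin{lem}\label{lem:unique}
Let $(D_0,h_0)\in C(\Sigma)$, and let $U$ be an open set containing a compact set $L$.
There is a neighborhood $\mathcal N$ of $(D_0|\tilde U,h_0)$ in
$C^\infty(\tilde U,\bR^\nu)\times\Hom(\Gamma,G)$ with the following property. If the
restrictions of $(D,h),(D',h)\in C(\Sigma)$ lie in $\mathcal N$, then there is an isotopy
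$\psi_s$ with $D'\circ\psi_1=D$ over a neighborhood of $L$.
\end{lem}
\begin{proof}
Choose a compact neighborhood $L'$ of $L$ and a bounded open set $V\supset L'$ with
closure in $U$. For small $\mathcal N$, the maps $E_s=R((1-s)D+sD',h)$, $s\in I$, are
$h$-equivariant local diffeomorphisms on $\tilde V$, with $E_0=D$ and $E_1=D'$. The
vector fields $\xi_s=-(dE_s)^{-1}\partial_sE_s$ are $\Gamma$-invariant. By \eqref{eqn:mu},
they are smooth in $(s,x)$, and they tend to zero uniformly on $\tilde L'$, in an
invariant metric, as $\mathcal N$ shrinks. Multiply them by a function with compact
support in $V$ which equals $1$ on $L'$, and let $\psi_s$ be the resulting flow. If
$\mathcal N$ is small, trajectories starting near $\tilde L$ stay in $\tilde L'$. For
them $E_s(\psi_s(x))$ is independent of $s$.
\end{proof}

We turn to low dimensions. The next result is akin to the finiteness theorem of
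Feighn--Mess \cite{FM} for conjugacy classes of finite subgroups of Kleinian groups,
but we have to count strata. For a compact Hausdorff space $Y$ and a prime $p$, let
$b_p(Y)$ be the total dimension of the \v Cech cohomology $\check H^*(Y;\bF_p)$. We use
the Smith--Floyd inequality \cite[Chapter III, Section 7]{Br}: if a finite $p$-group
$H$ acts on $Y$, then the fixed set satisfies $b_p(Y^H)\le b_p(Y)$.

\begin{prop}\label{prop:three}
If $\Sigma$ has a $(G,X)$-structure, $\Gamma$ is finitely generated, and $n\le3$, then
$\Sigma$ has finitely many bounded strata. In particular, $K(\Sigma)$ is compact.
\end{prop}
\begin{proof}
We first pass to a finite manifold cover. Let $(D,h)\in C(\Sigma)$. If $\gamma\ne1$ fixes
$x\in M$, it acts nontrivially on $T_xM$, and so $h(\gamma)$ acts nontrivially on
$T_{D(x)}X$. By transitivity this tangent space is a quotient of the Lie algebra of
$G$, and the action is induced by ${\rm Ad}\,h(\gamma)$. Thus ${\rm Ad}\,h(\gamma)$ is a
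nontrivial element of finite order. By Selberg's lemma, the finitely generated
linear group ${\rm Ad}\,h(\Gamma)$ has a torsion-free subgroup of finite index. Hence
$\Gamma$ has a normal subgroup $\Gamma_0$ of finite index which acts freely on $M$ and
preserves orientation. So $\Sigma=N/J$, where $N=M/\Gamma_0$ is an oriented manifold with
finitely generated fundamental group, and $J$ is a finite group acting effectively.

The closure of a bounded stratum contains a compact stratum, namely any one of
least dimension. A compact stratum lies in the closures of only finitely many
strata, and it is the image of a compact component of $N^H$ for some $H\subset J$. It is
therefore enough to show that each $N^H$ has finitely many compact components. After
multiplying $N$ by a torus with trivial action, we may assume that $\dim N=3$.

Let $\hat N=N\cup E$ be the end compactification. The group $J$ acts on it, and $E$ is
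compact and totally disconnected. Take coefficients in $\bF_p$. The exact sequence
of $(\hat N,E)$ and Poincar\'e duality give
$\check H^i(\hat N)\cong H^i_c(N)\cong H_{3-i}(N)$ for $i\ge2$. Also, $\check H^1(\hat N)$ is the
cokernel of $\check H^0(E)\ra H^1_c(N)$. This cokernel injects into $H^1(N)$, because
$\check H^0(E)$ is the direct limit of $H^0$ of the complements of compact sets in $N$.
Hence $b_p(\hat N)<\infty$ for every $p$.

We claim that $N^{H_1H_2}$ has finitely many compact components if $H_1\subset J$ is
trivial or of odd prime order and $H_2\subset J$ is a $2$-group normalizing $H_1$. Put
$Y=\hat N^{H_1}$. The components in question are open and closed in $Y^{H_2}$, and
$b_2(Y^{H_2})\le b_2(Y)$. So we need only show that $b_2(Y)<\infty$. This is known if $H_1$ is
trivial. If $H_1$ has odd prime order $p$, then $b_p(Y)<\infty$, and $N^{H_1}$ is a properly
imbedded $1$-manifold. Orient its components. For any field $k$, the group
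$\check H^i(Y;k)$ vanishes for $i\ge2$, and $\check H^1(Y;k)$ is the cokernel of
\[\delta:\check H^0(Y\cap E;k)\ra H^1_c(N^{H_1};k)=\bigoplus_\ell k,\]
where $\ell$ runs over the components. The $\ell$-coordinate of $\delta f$ is zero if $\ell$ is a
circle, and is the difference of the values of $f$ at the two ends if $\ell$ is a line.
A finite set of components is linearly dependent in the cokernel if and only if it
supports a nonzero $\delta f$. We may replace $f$ here by the characteristic function of
a suitable level set, so this condition is independent of $k$. Thus $\check H^1(Y;\bF_2)$
has the same finite dimension as $\check H^1(Y;\bF_p)$. The same holds for $\check H^0$,
which consists of the locally constant functions. This proves the claim.

Now let $F$ be a compact component of $N^H$. Regard $H$ as a subgroup of $O(3)$ through
its action on $T_xN$ for some $x\in F$. Let $H_2$ be a Sylow $2$-subgroup of $H$, and put
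$H^+=H\cap SO(3)$. We choose $H_1\subset H$ as in the claim so that $H_1H_2$ and $H$ fix the
same subspace. If $H=H_2$, take $H_1=1$. If $H^+$ is tetrahedral, octahedral, or
icosahedral, then $H_2$ contains a four-group of rotations and fixes only $0$; again
take $H_1=1$. Otherwise $H^+$ is cyclic or dihedral, of order divisible by an odd prime
$p$, and we let $H_1$ be its unique subgroup of order $p$. Then $H_1$ is normal in $H$, so
$H$ acts on its axis by signs, and $H_2$ has the same image in $\{\pm1\}$ as $H$. In every
case $F$ has the same dimension as the component of $N^{H_1H_2}$ containing it, and so
equals that component. Since $J$ has finitely many subgroups, the claim completes
the proof.
\end{proof}

\section{Lifting deformations of holonomy}

In this section $\Gamma$ and $K$ are arbitrary. We fix a compact metric space $P$ and
continuous maps
\[P\times I\ni(p,t)\mapsto h_{p,t}\in\Hom(\Gamma,G),\qquad
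P\ni p\mapsto(D_p,h_{p,0})\in C(\Sigma).\]
A {\em lift over} an open set $U\subset\Sigma$ is a continuous family of
$h_{p,t}$-equivariant local diffeomorphisms $D_{p,t}:\tilde U\ra X$, $(p,t)\in P\times I$,
with $D_{p,0}=D_p|\tilde U$. A {\em lift near} a closed set $A$ is a lift over some open
neighborhood of $A$. Another lift {\em extends} it if the two agree over some
neighborhood of $A$, which may be smaller but is independent of $(p,t)$.

\begin{thm}\label{thm:lift}
Let $L$ be a full compact set. Every lift near $K\cup L$ extends to a lift over $\Sigma$.
\end{thm}

We start with the rigidity of the local groups.

\begin{lem}\label{lem:finite}
For each finite subgroup $H$ of $\Gamma$, there is a continuous family $g_{p,t}\in G$ such
that $g_{p,0}=1$ and $h_{p,t}(\gamma)=g_{p,t}h_{p,0}(\gamma)g_{p,t}^{-1}$ for all $\gamma\in H$.
\end{lem}
\begin{proof}
By Weil's theorem \cite{Weil}, the conjugacy class of a representation of a finitely
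generated group is open if the first cohomology with coefficients in the Lie algebra
vanishes. This applies to every representation of $H$. So each $G$-orbit $O$ in
$\Hom(H,G)$ is open and closed. Being locally compact, it is homeomorphic to the
quotient of $G$ by a closed subgroup. Hence the map $G\times O\ra O\times O$ given by
$(g,\rho)\mapsto(g\rho g^{-1},\rho)$ is a fiber bundle. Lift the homotopy
$(h_{p,t}|H,h_{p,0}|H)$ through these bundles, starting from $(1,h_{p,0}|H)$.
\end{proof}

The following is step (I).

\begin{lem}\label{lem:isotopy}
Let a lift be given over an open set $U$ containing a closed set $A$, and let
$Y\subset\Sigma$ be compact. Suppose that there is an isotopy $\psi_s$, equal to the identity
over a neighborhood of $A$, with $\psi_1(Y)\subset U$. Then the lift near $A$ extends to a
lift near $A\cup Y$.
\end{lem}
\begin{proof}
Let $U_0\subset U$ be an open neighborhood of $A$ over which the isotopy is the identity.
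Let $\lambda$ be a smooth function on $\Sigma$, with support in $U_0$, equal to $1$ on an open
neighborhood $U_1$ of $A$. Over $U'=\psi_1^{-1}(U)$, define
\[E_{p,u}=\begin{cases}D_p\circ\psi_{u+1},&-1\le u\le0,\\
D_{p,u}\circ\psi_1,&0\le u\le1.\end{cases}\]
This is a local diffeomorphism, equivariant for $h_{p,u^+}$, where $u^+=\max(u,0)$.
Over $U_0$ it equals $D_{p,u^+}$. It remains to remove the delay. For $\eps\in I$, put
\[\theta_\eps(u)=(1-\eps)u^++\eps\,\frac{u+1}2,\qquad
f_{p,u,\eps}=E_{p,u}+\lambda\cdot(D_{p,\theta_\eps(u)}-D_{p,u^+}),\]
the latter being a map $\tilde U'\ra\bR^\nu$. Take a bounded open set $V\supset Y$ with closure
in $U'$. We have $f_{p,u,0}=E_{p,u}$, and $P\times[-1,1]$ is compact. So
Lemma \ref{lem:average} gives an $\eps>0$ such that the maps
\[R(f_{p,u,\eps},h_{p,\theta_\eps(u)}):\tilde V\ra X\]
form a continuous family of equivariant local diffeomorphisms. By \eqref{eqn:fix},
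they equal $D_p$ for $u=-1$, and they equal $D_{p,\theta_\eps(u)}$ over $V\cap U_1$. Since
$\theta_\eps:[-1,1]\ra I$ is a homeomorphism, we may use $t=\theta_\eps(u)$ as the parameter.
We obtain a lift over $V$, which combines with the given lift over $U_1$ to form a lift
over $V\cup U_1$.
\end{proof}

Step (II) is an equivariant form of the basic construction of immersion theory
\cite{Smale,Gr}. We use an oscillating graph, as in the holonomic approximation of
Eliashberg--Mishachev \cite{EM}.

\begin{lem}\label{lem:cell}
Let $A\subset\Sigma$ be closed and $S$ a stratum. Let $e\subset S-A$ be an imbedded submanifold
diffeomorphic to $\bR^k$, where $k<\dim S$, such that $\bar e$ is compact and
$\bar e-e\subset A$. Then every lift near $A$ extends to a lift near $A\cup e$.
\end{lem}
\begin{proof}
The set $\tilde e$ is a closed invariant submanifold of $M-\tilde A$, and each of its
components maps diffeomorphically to $e$. Choose one component. Its stabilizer $H$ is
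finite and fixes it pointwise. Its normal bundle is equivariantly trivial, and the
fiber contains a nonzero fixed vector because $k<\dim S$. An invariant tubular
neighborhood therefore gives a chart
\[\bR^k\times\bR\times W\subset M,\quad\text{with coordinates }(x,s,w),\]
in which $H$ acts only on the vector space $W$, orthogonally. The quotient of the chart
by $H$ is an open subset of $\Sigma-A$, in which $e$ is given by $s=0$, $w=0$.

Let $g_{p,t}$ be as in Lemma \ref{lem:finite}. If $k=0$, then $g_{p,t}D_p$, extended
equivariantly from a small ball in the chart, is a lift near the point $e$, and we are
done. Assume that $k\ge1$.

Let the given lift be defined over $U$. The set $e-U$ is compact. After rescaling the
coordinates, it lies in $\{|x|<1\}$, and $\tilde U$ contains
\[Z=\{1\le|x|\le4,\ |s|\le2,\ |w|\le1\}.\]
On the part of $\tilde U$ in the chart, the maps $f_{p,t}=g_{p,t}^{-1}D_{p,t}$ are
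equivariant for $\rho_p=h_{p,0}|H$, which does not depend on $t$. Let $\beta(s)$ be a smooth
function equal to $1$ for $s\le1/4$ and to $0$ for $s\ge3/4$. Using the averaging for
the group $H$, put
\[F_{p,a,b}=R\bigl((1-\beta)f_{p,a}+\beta f_{p,b},\ \rho_p\bigr).\]
By Lemma \ref{lem:average} and compactness, there is an integer $m$ such that these
maps, for $p\in P$ and $|a-b|\le1/m$, form a continuous family of $\rho_p$-equivariant
local diffeomorphisms on a neighborhood of $Z$. By \eqref{eqn:fix},
\begin{equation}\label{eqn:F}
F_{p,a,a}=f_{p,a},\qquad F_{p,a,b}=f_{p,a}\ \text{ for }s\ge\tfrac34,\qquad
F_{p,a,b}=f_{p,b}\ \text{ for }s\le\tfrac14.
\end{equation}

Choose radii $2=r_0<r_1<\dots<r_{2m}=3$ and a smooth function $\varphi:\bR\ra[0,1]$,
vanishing outside $[2,3]$, with $\varphi(r_i)=0$ for even $i$ and $\varphi(r_i)=1$ for odd $i$.
Put $t_j=jt/m$. On the open set
\[Q=\{|x|<4,\ |s-\varphi(|x|)|<1/4,\ |w|<1\},\]
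define
\[f'_{p,t}=\begin{cases}
D_p,&|x|\le2,\\
f_{p,t_j},&r_{2j}\le|x|\le r_{2j+1},\quad 0\le j<m,\\
F_{p,t_j,t_{j+1}},&r_{2j+1}\le|x|\le r_{2j+2},\quad 0\le j<m,\\
f_{p,t},&|x|\ge3.
\end{cases}\]
At a point of $Q$ with $|x|=r_i$, we have $s>3/4$ if $i$ is odd and $s<1/4$ if $i$ is even.
So by \eqref{eqn:F}, consecutive formulas agree near such a point. Also
$f'_{p,0}=D_p$. Thus $g_{p,t}f'_{p,t}$ defines a lift over $Q/H$, which equals the given lift
where $|x|\ge3$.

Let $Q_0$ be the image in $\Sigma$ of the closure of $Q\cap\{|x|\le3\}$. It is compact and misses
$A$. The given lift over $U-Q_0$ and the new lift over $Q/H$ agree on the overlap.
Together they form a lift over an open set containing $A$ and the graph
$e'=\{s=\varphi(|x|),\ w=0\}$.

Finally, let $\kappa(s,w)$ be an $H$-invariant smooth function with compact support, equal
to $1$ on $[0,1]\times\{0\}$. The flow of $\varphi(|x|)\kappa(s,w)\,\partial/\partial s$ defines an isotopy
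with compact support in $\Sigma-A$ which takes $e$ to $e'$. Apply Lemma \ref{lem:isotopy}
with $Y=\bar e$.
\end{proof}

We come to step (III).

\begin{prop}\label{prop:extend}
Let $A\subset\Sigma$ be a closed set such that, for every stratum $S$, all components of $S-A$
are unbounded. Let $Y$ be compact. Then every lift near $A$ extends to a lift near
$A\cup Y$.
\end{prop}
\begin{proof}
Put $A_d=A\cup(Y\cap\Sigma_d)$. The hypothesis forces $\Sigma_0\subset A$, so $A_0=A$, while
$A_n=A\cup Y$. Let $d\ge1$, and suppose that a lift is given over an open set
$U\supset A_{d-1}$. We extend this lift near $A_{d-1}$ to a lift near $A_d$.

The set $T=\Sigma_d-(\Sigma_{d-1}\cup A)$ is a $d$-manifold. Its components are unbounded, so
none lies in $Y$. The set $(Y\cap\Sigma_d)-U$ is a compact subset of $T$. Hence it lies in
the interior of a compact $d$-dimensional submanifold with boundary $N\subset T$, each
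component of which has an interior point outside $Y$. The set $A'=A_d-\inte N$ is
closed, and $A_{d-1}\subset A'\subset U$.

Take a smooth triangulation of $N$ so fine that every closed simplex meeting $A'$ lies
in $U$. Let $A''\subset U$ be the union of $A'$ and these simplices. Then $A''\cap N$ is a
subcomplex. Starting from $A''$, apply Lemma \ref{lem:cell} to the remaining open
simplices of dimension less than $d$, in order of increasing dimension. We obtain a
lift over an open set $U^*$ which contains $A'$ and the $(d-1)$-skeleton of $N$.

The compact set $N-U^*$ lies in the open $d$-simplices, and so in a union $\Delta$ of
finitely many disjoint smooth closed $d$-disks in $\inte N$. In a connected manifold of
positive dimension, such a union can be moved into any given nonempty open set by a
compactly supported isotopy. Hence there is an isotopy $\phi_s$ of $T$, with compact
support in $\inte N$, such that $\phi_1(\Delta)\cap Y=\emp$. Lift its generating vector field to
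$\tilde T$, and extend this to an invariant vector field on $M$ by means of an invariant
tubular neighborhood and a cutoff. In this way $\phi_s$ extends to an isotopy of $\Sigma$
with compact support in $\Sigma-(\Sigma_{d-1}\cup A)$.

Put $\psi_s=\phi_s^{-1}$, and let $y\in Y\cap\Sigma_d$. If $y\notin\inte N$, then $\psi_1(y)=y\in A'$.
Otherwise $\psi_1(y)\in N-\Delta$. In both cases $\psi_1(y)\in U^*$. Lemma \ref{lem:isotopy},
applied to $A_{d-1}$ and $Y\cap\Sigma_d$, now gives the extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
The set $K\cup L$ and the inessential components of $B$ not contained in $L$ form a locally
finite family of disjoint closed sets. So they have pairwise disjoint neighborhoods.
Over each of these inessential components choose a component of $\tilde B$. It is
compact, so its stabilizer $H$ is finite, and it has an $H$-invariant neighborhood
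disjoint from all its translates by $\Gamma-H$. On this neighborhood we use $g_{p,t}D_p$,
with $g_{p,t}$ from Lemma \ref{lem:finite}, and we extend equivariantly. This extends
the given lift to a lift near $B\cup L$.

By Lemma \ref{lem:full}, there are full sets $L=L_0,L_1,\dots$ with union $\Sigma$ and
$L_j\subset\inte L_{j+1}$. Each $B\cup L_j$ satisfies the hypothesis of
Proposition \ref{prop:extend}. Thus we obtain lifts near all the sets $B\cup L_j$, each
extending the preceding one. Over $\inte L_j$, they coincide from the $j$-th on, so they
define a lift over $\Sigma$. Any point of $K\cup L$ lies in some $\inte L_j$, and therefore has a
neighborhood over which this lift equals the given one.
\end{proof}

\section{The proofs of Theorems \ref{thm:main} and \ref{thm:global}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $C(\Sigma)\ne\emp$. Then $K$ is compact in both cases, by
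Proposition \ref{prop:three}.

Let $(D_0,h_0)\in C(\Sigma)$. We construct a local section of $\hol$ through this point. There
is nothing to do if $h_0$ is isolated. Otherwise, take a bounded open set $V\supset K$. By
Lemmas \ref{lem:cone} and \ref{lem:average}, there is a cone neighborhood $\Omega$ of $h_0$
such that the maps $R(D_0,h)$, $h\in\Omega$, form a continuous family of $h$-equivariant local
diffeomorphisms on $\tilde V$. Write $\Omega=(P\times I)/(P\times\{0\})$. Let $h_{p,t}$ be the class of
$(p,t)$, and let $D_p=D_0$ for all $p$. Then $R(D_0,h_{p,t})$ is a lift near $K$. By
Theorem \ref{thm:lift} there is a lift over $\Sigma$. It is constant on $P\times\{0\}$, so it
descends to a continuous section $\Omega\ra C(\Sigma)$ sending $h_0$ to $(D_0,h_0)$. Composing with
the quotient maps gives local sections of $\PH$ and $\PH_L$ through every point. So all
three maps are open.

Call an open subset of $C(\Sigma)$ {\em small} if any two of its points with the same
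holonomy are $L$-equivalent. By Lemma \ref{lem:unique}, every point has a small
neighborhood. We claim that $L$-equivalent points $c,c'$ have open neighborhoods
$\cO,\cO'$ with small union. If they are related by (a), take $\cO$ small and let $\cO'$ be its
image under the isotopy. If they are related by (b), with developing maps equal over
$U$, then Lemma \ref{lem:unique} for this $U$ gives one small set containing both.
Finally, the property is transitive. Indeed, suppose that $\cO\cup\cO'$ and $\cO'\cup\cO''$ are
small, where $\cO,\cO',\cO''$ are neighborhoods of three points with the same holonomy.
Since $\hol$ is open, so is
\[\cO_1=\cO\cap\hol^{-1}(\hol(\cO')),\]
and $\cO_1\cup\cO''$ is small. This proves the claim.

It follows that the quotient map $q:C(\Sigma)\ra\cS_L(\Sigma)$ is open. For if $c$ is equivalent to
a point $c'$ of an open set $\mathcal U$, we can take $\cO'\subset\mathcal U$ in the claim, and then
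every point of the neighborhood $\cO_1$ of $c$ is equivalent to a point of $\mathcal U$. Thus
$\cS_L(\Sigma)$ is covered by the open sets $q(\cO)$ with $\cO$ small. On each of them $\PH_L$ is
continuous, open, and injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Part (i) follows from Theorem \ref{thm:lift} with $L=\emp$. If $K=\emp$, it says that $\hol$ has
the homotopy lifting property for compact metric spaces, so $\hol$ is a Serre fibration.

Suppose also that $\Gamma$ is finitely generated and $L$ is full. By Theorem \ref{thm:main},
the fibers of $\PH_L$ are discrete. So each $L$-equivalence class is a union of path
components of a fiber of $\hol$. As for any Serre fibration, transport along a path $\alpha$
of representations gives a bijection between the path components of the fibers over
its endpoints, and the reversed path gives the inverse. This transport respects
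$L$-equivalence. Indeed, pairs related by (a) lie in the same path component. If $c$ and
$c'$ are related by (b), then a lift of $\alpha$ starting at $c$ restricts to a lift near $L$
starting at $c'$. By Theorem \ref{thm:lift} the latter extends over $\Sigma$, and the
endpoints of the two lifts are again related by (b).

Let $\Omega$ be a cone neighborhood of any $h_0\in\Hom(\Gamma,G)$. Transport along its rays gives
bijections $\tau_h:\PH_L^{-1}(h_0)\ra\PH_L^{-1}(h)$ for $h\in\Omega$. For fixed $a$, the section
$h\mapsto\tau_h(a)$ is continuous, since all the rays can be lifted at once from one
representative of $a$. A continuous section of a local homeomorphism over an open set
has open image. Hence these sections divide the inverse image of the interior of $\Omega$
into disjoint open sheets, possibly none. So the image of $\PH_L$ is open and closed,
and $\PH_L$ is a covering map onto it.
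\end{proof}

\begin{rem}
Suppose that $\Sigma$ is the interior of a compact orbifold and that $L$ contains the
complement of an open collar of the boundary. Compressing the collar joins any two
pairs related by (b) by a path with constant holonomy. Since the fibers of $\PH_L$ are
discrete, the $L$-equivalence classes are then exactly the path components of the
fibers of $\hol$. In particular, $\cS_L(\Sigma)$ is the same for all such $L$.
\end{rem}

\section{The proof of Theorem \ref{thm:sharp}}

(i) The idea is to make every nonzero element of $\bZ^2$ the class of a closed singular
curve. Let $\ell$ be a geodesic line in $X$, and let $\sigma$ be the isometric involution with
fixed set $\ell$. Let $(a,b)\in\bZ^2$ act by the pure translation along $\ell$ through the signed
distance $a+b\sqrt2$. These isometries generate a group
$\Lambda=\bZ^2\times\langle\sigma\rangle\subset G$. For $0\ne v\in\bZ^2$, let $O_v$ be the quotient of the closed
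$1$-neighborhood of $\ell$ by $\langle v,\sigma\rangle$. It is a compact $(\Lambda,X)$-orbifold, by which we mean
that its changes of charts lie in $\Lambda$. Its singular set is a circle in the interior.

We will attach handles to these orbifolds. Let $W$ be a compact $n$-dimensional
suborbifold of a $(\Lambda,X)$-orbifold without boundary, with no singular points on
$\partial W$. Let $c\subset\partial W$ be an imbedded $(k-1)$-sphere with trivial holonomy, where $k=1$
or $2$. Near $c$, the structure is given by a single local diffeomorphism $\phi$ to $X$.
Regard a short outward collar on $c$ as a collar of the boundary of a $k$-disk. Since $X$
is contractible and $2k\le n$, general position allows us to extend $\phi$ from this collar
to an immersion $\iota$ of the disk in $X$. Trivialize the normal bundle of $\iota$. Through
$d\phi$ this frames $c$ in $\partial W$, and we attach a $k$-handle with that framing. Then $\iota$
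extends to a map on a neighborhood of the core disk which equals $\phi$ near $c$ and whose
normal derivative is the trivialization. This map is a local diffeomorphism near the
core, so the structure extends to a neighborhood of the union of $W$ and the core. We
thus obtain a new orbifold of the same kind as $W$, formed by adding a collar and a
thin $k$-handle along $c$, and containing $W$ in its interior.

Suppose that a connected $W$ is built in this way from a finite disjoint union of
orbifolds $O_v$. The complement of their interiors is obtained from a collar of $\partial W$ by
attaching the dual handles, which have index at least $n-2\ge2$. This complement is a
deformation retract of the regular part of $W$, and the singular set has codimension at
least three. Hence $\partial W$ is connected and $\pi_1(\partial W)\ra\pi_1(W)$ is onto. Suppose also that
the holonomy $\pi_1(W)\ra\Lambda$ is onto. As $\pi_1(W)$ is finitely generated and $\Lambda$ is finitely
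presented, the kernel is normally generated by finitely many elements. These are
represented by disjoint imbedded circles in $\partial W$, since $\dim\partial W\ge3$. Attaching
$2$-handles along them makes the holonomy an isomorphism.

List the nonzero elements of $\bZ^2$ as $v_1,v_2,\dots$, where $v_1,v_2$ is a basis. Put
$W_1=O_{v_1}$. For $j\ge2$, form $W_j$ by joining $W_{j-1}$ to $O_{v_j}$ with a $1$-handle and then
attaching $2$-handles as above. The increasing union $\Sigma=\bigcup W_j$ is a connected
$(G,X)$-orbifold without boundary, and its holonomy identifies $\pi_1(\Sigma)$ with $\Lambda$. For
each $v\ne0$, the singular circle of $O_v$ is covered by a line $\ell_v\subset M$. This line is a
component of the fixed set of $\sigma$, and $v$ acts on it as a nontrivial translation.

Now let $(D,h)$ be any element of $C(\Sigma)$. The fixed set of the isometry $h(\sigma)$ is
one-dimensional, so it is a geodesic $\ell'$, and it is preserved by $h(\Lambda)$. The map
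$D:\ell_v\ra\ell'$ is an equivariant local diffeomorphism of lines, and hence is strictly
monotone. So $h(v)$ acts on $\ell'$ as a translation through a signed distance $\tau(v)\ne0$.
That is, {\em the homomorphism $\tau:\bZ^2\ra\bR$ is injective for every holonomy $h$.}

The pure translations $T_s$ along $\ell'$ commute with $h(\Lambda)$. For a homomorphism
$\eta:\bZ^2\ra\bR$, the formulas $h_\eta(v)=T_{\eta(v)}h(v)$ and $h_\eta(\sigma)=h(\sigma)$ therefore define a
representation, with translation distances $\tau+\eta$. There are arbitrarily small $\eta$ for
which $\tau+\eta$ takes rational values and so is not injective. The corresponding $h_\eta$ are
not holonomies, and they accumulate at $h$.

(ii) Let $\Sigma=\bR^2-\bZ^2$, and let $G$ be the isometry group of the Euclidean plane. The
group $\pi_1(\Sigma)$ is free on generators $\gamma_1,\gamma_2,\dots$. Since $\Sigma$ is orientable, every
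holonomy $h$ takes values in the orientation-preserving isometries. Changing the value of
$h$ on $\gamma_j$ alone to a reflection gives representations which are not holonomies and
which converge to $h$ as $j\ra\infty$.

(iii) One direction is Theorem \ref{thm:global}. For the other, let $h(\gamma)y=A_\gamma y+b_\gamma$ be
the holonomy of a Euclidean structure on $\Sigma$, and put $h_t(\gamma)y=A_\gamma y+(1-t)b_\gamma$. If
this path lifts, there is a developing map $D:M\ra\bR^n$ equivariant for the orthogonal
representation $h_1$. So $|D|$ descends to $\Sigma$.

Suppose that $K\ne\emp$. A component of $B$ consisting of one point is inessential, so there
is a bounded stratum $S$ of positive dimension. On $\bar S$ the function $|D|$ has a positive
maximum, attained at the image of some $x\in M$. The stratum through this image lies in
$\bar S$. The map $D$ takes a neighborhood of $x$ in its stratum onto a neighborhood of $D(x)$ in
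the linear subspace fixed by $h_1(\Gamma_x)$. The latter neighborhood contains $rD(x)$ for some
$r>1$, which contradicts maximality. \qed

\end{document}
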